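\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\norm}{\mathrm N}
\newcommand{\rr}{\mathrm R}
\newcommand{\pp}{\mathrm P}
\newcommand{\T}{\mathcal T}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Potentially realizable classes of tame Galois extensions with arbitrary finite Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
For a number field $k$ and a finite group $G$, the Steinitz classes of the tame $G$-extensions of $k$ are expected to form a subgroup of $\cl(k)$. The same is expected of their Galois module classes in $\cl(\oo_k[G])$.

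We prove a potential form of both conjectures, for every $k$ and every $G$. There is a subgroup of $\cl(\oo_k[G])$, containing the realizable classes, such that for every large $d$ all its elements are realized by tame $G$-extensions of a single field $k'$ of degree $d$ over $k$. If $d$ is prime to the order of $\cl(\oo_k[G])$, no class capitulates in $k'$, and this subgroup is exactly the set of classes which become realizable there.

The proof moves divisors on curves in a moduli scheme of normal bases. It makes no use of the structure of $G$.

\section*{Introduction}

Let $k$ be a number field and $G$ a finite group. If $L$ is a tame Galois $G$-algebra over $k$, then by Noether's theorem its ring of integers is locally free over $\oo_k[G]$ and has a class $[\oo_L]\in\cl(\oo_k[G])$. Forgetting the action of $G$ sends this class to the Steinitz class of $L/k$. We write $\rr(k,G)$ for the set of all the classes $[\oo_L]$. We reserve the name \emph{$G$-extension} for the case in which $L$ is a field, and we write $\rr_t(k,G)\subseteq\cl(k)$ for the set of Steinitz classes of tame $G$-extensions.

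Both sets are conjectured to be groups. For $\rr_t(k,G)$ this includes a positive answer to the inverse Galois problem, so it is natural to allow a finite extension $k'/k$. An arbitrary extension would make the question empty, because classes can capitulate. We will therefore control its degree. Let $\iota$ denote extension of scalars on class groups, and $\norm$ the norm, that is, restriction of scalars.

\begin{defn}
$\pp(k,G)$ is the subgroup of $\cl(\oo_k[G])$ generated by the sets $\norm_{F/k}\rr(F,G)$, where $F$ runs over the finite extensions of $k$. Its image in $\cl(k)$ is $\pp_t(k,G)$.
\end{defn}

These groups contain $\rr(k,G)$ and $\rr_t(k,G)$ respectively. They also bound what can be gained by a base change of coprime degree.

\begin{prop}\label{easy}
If $[k':k]$ is prime to $\#\cl(\oo_k[G])$, then $\iota$ is injective and $\iota^{-1}\rr(k',G)\subseteq\pp(k,G)$. The same holds for $\cl(k)$, $\rr_t$ and $\pp_t$.
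\end{prop}

\begin{proof}
We have $\norm\iota(c)=c^{[k':k]}$, and this class generates the same group as $c$.
\end{proof}

Our main result, Theorem \ref{main}, says that the bound is attained. For any $k$, any $G$ and any sufficiently large $d$ there is an extension $k'/k$ of degree $d$ over which every class in $\pp(k,G)$ is realized by a tame $G$-extension. In particular, for $d$ prime to the class numbers,
\[\iota^{-1}\rr(k',G)=\pp(k,G),\qquad \iota^{-1}\rr_t(k',G)=\pp_t(k,G),\]
so both sets are groups. We then show that the odd part of $\pp_t(k,G)$ is given by the formula of Caputo and Cobbe (Theorem \ref{odd}). We also construct an infinite extension of $k$, with a Dedekind ring of integers, over which the conjectures hold for all finite groups at once (Theorem \ref{infinite}). We do not prove the conjectures over $k$ itself, nor do we describe the realizable classes of $k'$ which do not come from $k$.

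There are three steps. We first deform a disjoint union of tame algebras into a tame algebra over one field $k'$, whose class has a prescribed norm $c$. Class field theory then shows that this class differs from $\iota(c)$ by a product of classes attached to $G$-covers of the projective line. Finally we remove these factors, using different covers at different primes.

The conjectures are known for abelian groups by McCulloh \cite{McCulloh}; see also \cite{Endo}. Cobbe \cite{Cobbe} treated the Steinitz classes of $A'$-groups of odd order and of dihedral groups of odd degree, and Caputo and Cobbe \cite{CC} those of groups of order dividing $l^4$, for odd primes $l$. Agboola and McCulloh \cite{AM} proved that $\rr(k,G)$ is a group when $\#G$ is prime to the class number of $k$ and to the number of its roots of unity. For other solvable groups see \cite{BGS} and the references in these papers.

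For arbitrary groups, extensions with prescribed completions exist after base change by Moret-Bailly \cite{MB2} and, in the form of zero-cycles, by Harpaz and Wittenberg \cite{HW}. For solvable groups no base change is needed, by Demeio \cite{Demeio}. The last two results hold up to the Brauer--Manin obstruction. They leave the ramification outside a finite set free, and so do not control $[\oo_L]$. Our way of moving divisors comes from Moret-Bailly \cite{MB1} and Salberger \cite{Salberger}.

\section{Preliminary results}

Throughout, $G$ has order $n>1$, and a \emph{tame algebra} is a tame Galois $G$-algebra. A prime is a finite place.

\subsection{Locally free class groups}

Let $R_G$ be the group of virtual characters of $G$ over $\overline\Q$. Let $Z$ be the $\Q$-torus with character group $R_G$, that is, the unit group of the centre of $\Q[G]$. We denote the reduced norm by $\Det:k[G]^*\to Z(k)$, and we put $U_v=\Det(\oo_v[G]^*)$, where $\oo_v=k_v$ for infinite $v$. For a prime $v\nmid n$ we have $U_v=Z(\oo_v)$.

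A \emph{generator} of a tame algebra $L$ is an element $x$ with $L=k[G]x$. It is \emph{integral at $v$} if $\oo_{L,v}=\oo_v[G]x$. By weak approximation there are generators which are integral at any finitely many given primes. For $h\in k_v[G]^*$ such that $hx$ is integral at $v$, we set
\[m_v(x)=\Det(h)U_v\in Z(k_v)/U_v .\]
The same notation is used for algebras over local fields.

\begin{teo}
There is an isomorphism
\[\cl(\oo_k[G])\cong Z(\A_k)\Big/Z(k)\prod_vU_v\]
under which $[\oo_L]$ corresponds to $(m_v(x))_v$. The maps $\iota$ and $\norm$ are induced by the inclusion and the norm of ideles.
\end{teo}

\begin{proof}
See \cite{Frohlich}, Chapter I, \S2, and Chapter II, \S3.
\end{proof}

\begin{lemma}\label{choice}
Let $m$ be an idele representing $[\oo_L]$, trivial at the infinite places and at a finite set of primes $S$. Then $L$ has a generator $x$, integral at $S$, with $m_v(x)=m_vU_v$ for all $v$.
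\end{lemma}

\begin{proof}
For any generator $x$ there is $z\in Z(k)$ with $m_v(x)=zm_vU_v$ for all $v$. Since $z$ is a reduced norm at the infinite places, the Hasse--Schilling--Maass theorem gives $z=\Det(g)$ with $g\in k[G]^*$. Replacing $x$ by $gx$, we may assume $z=1$.

For $v\in S$ there is now an $h_v$ of reduced norm $1$ such that $h_vx$ is integral. It is a product of commutators in $k_v[G]^*$ (see \cite{PR}, \S1.4, for both facts). So the $h_v$ can be approximated by a product $h$ of commutators in $k[G]^*$, and $hx$ is as required.
\end{proof}

\subsection{Resolvents and covers of the line}

Let $\mathcal G$ be the Galois set of conjugacy classes of homomorphisms $\tau:\mu_n\to G$. The Stickelberger pairing is
\[\langle\chi,\tau\rangle=\sum_{i=0}^{n-1}\frac in\,a_i,\]
where $a_i$ is the multiplicity of $\zeta\mapsto\zeta^i$ in $\chi\circ\tau$. It is Galois invariant, and
\begin{equation}\label{det}
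(\det\chi)(\tau(\zeta))=\zeta^{n\langle\chi,\tau\rangle}.
\end{equation}
Let $X$ be the set of $\xi\in\Z[\mathcal G]$ such that $\theta(\xi)=\langle\,\cdot\,,\xi\rangle$ lies in $\Hom(R_G,\Z)$, the cocharacter group of $Z$. By (\ref{det}), $X$ is the kernel of the map $\Z[\mathcal G]\to G^{\mathrm{ab}}$ given by $\tau\mapsto\tau(\zeta_n)$, where $\zeta_n=e^{2\pi i/n}$.

Let $Z_0$ and $Q$ be the tori with cocharacter groups $X$ and $\Z[\mathcal G]$. Let $Z_1$ be the torus whose character group is $A_G=\{\chi\in R_G:\det\chi=1\}$. The inclusion $A_G\subseteq R_G$ gives a map $\rho:Z\to Z_1$, and the pairing gives a map $\Theta:Q\to Z_1$. On cocharacters the cokernel of $\rho$ is the dual of $R_G/A_G$, onto which $\Z[\mathcal G]$ surjects by (\ref{det}). Hence we have an exact sequence of tori split by $\Q(\zeta_n)$:
\begin{equation}\label{tori}
1\longrightarrow Z_0\longrightarrow Z\times Q\xrightarrow{\ \rho/\Theta\ }Z_1\longrightarrow 1 .
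\end{equation}

Let $A$ be a Galois $G$-algebra over a field $K$ of characteristic $0$, and choose $j:A\to\overline K$. The resolvend $r(x)=\sum_g j(gx)g^{-1}$ identifies $A$ with
\[\{r\in\overline K[G]:\ \omega(r)=r\pi(\omega)\text{ for all }\omega\in\gal(\overline K/K)\},\]
where $\pi$ is the homomorphism defining $A$. For a generator $x$, the element $\delta(x)=\rho(\Det\,r(x))$ lies in $Z_1(K)$ and does not depend on $j$. It satisfies $\delta(hx)=\rho(\Det\,h)\delta(x)$.

The next lemma is a form of McCulloh's factorization of resolvends (see \cite{McCulloh} and \cite{AM}).

\begin{lemma}\label{resolvent}
Let $A$ be a tame algebra over $K=k_v$.
\begin{enumerate}
\item[(a)] If $v$ is finite, there are an unramified algebra $A_0$ and an element $q\in Q(K)$, trivial if $A$ is unramified, with the following property. For every integral generator $x_0$ of $A_0$, some integral generator $x$ of $A$ has $\delta(x)=\delta(x_0)\Theta(q)$.
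\item[(b)] In this situation $\delta(x_0)^n\in\rho(U_v)$. If $v\nmid n$, then $\delta(x_0)\in\rho(U_v)\Theta(Q(\oo_v))$.
\item[(c)] If $v$ is infinite, then $\delta(x)\in\Theta(Q(K))$ for some generator $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be the ramification index and $z$ an $e$-th root of a uniformizer $\varpi$. Let $\phi$ be a Frobenius element fixing $z$, and put $\sigma=\pi(\phi)$. For $\omega$ in the inertia group write $\omega z=\eta(\omega)z$. Let $\epsilon_0,\dots,\epsilon_{e-1}$ be the idempotents of the inertia subgroup of $G$ attached to the characters $\eta^i$, and put $\beta=\sum z^i\epsilon_i$. Then $\omega(\beta)=\beta\pi(\omega)$ on inertia, and $\phi(\beta)=\sigma^{-1}\beta\sigma$.

Let $A_0$ be the unramified algebra with Frobenius $\sigma$. By these formulas $r\mapsto r\beta$ is a $K[G]$-isomorphism $A_0\to A$. It identifies the maximal orders, because $\sum z^ir\epsilon_i$ is integral exactly when all the $r\epsilon_i$ are. Define $\tau$ by $\tau(\zeta)=\pi(\omega)$ when $\eta(\omega)=\zeta^{n/e}$. Its class in $\mathcal G$ is defined over $K$, and $\Det(\beta)(\chi)=\varpi^{\langle\chi,\tau\rangle}$ for $\chi\in A_G$. So we may take for $q$ the value at $\varpi$ of the cocharacter $\tau$ of $Q$.

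(b) Up to a factor in $\oo_v[G]^*$, the resolvend $r(x_0)$ is a unit of the commutative ring $\oo_v^{\mathrm{nr}}[\langle\sigma\rangle]$, and the $n$-th power of this unit is Galois invariant. If $v\nmid n$, then $\delta(x_0)\in Z_1(\oo_v)$, and (\ref{tori}) is exact on $\oo_v$-points by Lang's theorem and Hensel's lemma.

(c) Let $s$ be the image of complex conjugation, with $s=1$ for complex $v$. Take $r(x)=\frac{1+s}2+\sqrt{-1}\,\frac{1-s}2$. Then $\delta(x)(\chi)=(-1)^{\langle\chi,\tau\rangle}$, where $\tau(\zeta_n)=s$.
\end{proof}

Now let $\pi:V\to\PP^1$ be a smooth connected $G$-cover over $\overline\Q$. For a representation $W_\chi$ with character $\chi$, let $\mathcal E_\chi=\Hom_G(W_\chi,\pi_*\oo_V)$, a vector bundle of rank $\chi(1)$. Define the cocharacter $\lambda_V$ of $Z$ by $\lambda_V(\chi)=-\deg\mathcal E_\chi$.

\begin{lemma}\label{riemann}
The cocharacters $\lambda_V$ generate $\theta(X)$.
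\end{lemma}

\begin{proof}
For a branch point $b$ of index $e$, let $\tau_b(\zeta)$ be the inertia element multiplying a local parameter by $\zeta^{n/e}$. The Chevalley--Weil formula says that $\lambda_V=\theta(\sum_b\tau_b)$.

Identify $\mathcal G$ with the set of conjugacy classes $[g]$ of $G$, by evaluation at $\zeta_n$. By Riemann's existence theorem, the sums $\sum_b\tau_b$ are the sums $\sum[g_i]$ over generating tuples with product $1$. (The class $[1]$ is killed by $\theta$ and may be allowed.) Let $X'\subseteq X$ be the group these sums generate. By concatenation it contains $\sum[g_i]$ for every tuple with product $1$. Hence $g\mapsto[g]$ is a homomorphism $G\to\Z[\mathcal G]/X'$. It factors through $G^{\mathrm{ab}}$, and so $X'=X$.
\end{proof}

We fix covers $V_1,\dots,V_s$, unramified over $\infty$, whose cocharacters $\lambda_1,\dots,\lambda_s$ generate $\theta(X)$. We also fix a finite Galois extension $E_0/\Q$ containing $\zeta_n$, over which these covers and their $G$-actions are defined. Put $n_0=n[E_0:\Q]$.

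\begin{defn}
Let $E=kE_0$. We denote by $\T(k)$ the subgroup of $\cl(\oo_k[G])$ generated by the classes of the ideles $\norm_{E/k}\lambda_j(a)$, with $a\in\A_E^*$ and $1\le j\le s$.
\end{defn}

\subsection{Curves}

We will need the following known facts.

\begin{teo}\label{known}
\begin{enumerate}
\item[(a)] In a smooth, geometrically irreducible, quasi-projective variety of positive dimension over a finite field, every finite subscheme with tangent spaces of dimension at most $1$ lies on a smooth geometrically irreducible curve.
\item[(b)] On a normal projective flat curve over a complete discrete valuation ring, all the components of the special fibre except a given one can be contracted. The result is again normal and projective.
\item[(c)] Fix a modulus on a smooth, projective, geometrically irreducible curve over a finite field. Then every ray class of sufficiently large degree contains a prime divisor.
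\end{enumerate}
\end{teo}

\begin{proof}
For (a) cut repeatedly by hypersurfaces. Those which contain the subscheme and give a smooth section have positive density, by Theorem 1.2 of \cite{Poonen}. Those which give a geometrically irreducible section have density $1$, by Theorem 1.1 of \cite{CP}. Part (b) is in \cite{BLR}, \S6.7. Part (c) is Dirichlet's theorem for function fields, with Weil's error term.
\end{proof}

\section{Main results}

\subsection{A scheme of normal bases}

For a commutative ring $R$, consider the pairs $(A,x)$, where $A$ is a commutative $R$-algebra with an action of $G$ and $x$ is a free generator of $A$ over $R[G]$. Such a pair is given by its structure constants in the basis $(gx)_g$. So these pairs are the $R$-points of an affine scheme $\mathcal M$ of finite type over $\Z$. Moduli of this kind were studied by Tonini \cite{Tonini}.

Let $Y\subseteq\mathcal M$ be the set of points at which the geometric fibre of $A$ has the form $\ind_I^G\kappa[z]/(z^e)$. Here $I$ is cyclic, its order $e\ge1$ is invertible in $\kappa$, and it acts on $z$ by a faithful character.

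\begin{lemma}\label{Y}
\begin{enumerate}
\item[(a)] $Y$ is open in $\mathcal M$ and smooth over $\Z$, with geometrically irreducible fibres.
\item[(b)] The non-\'etale locus is the support of a locally principal closed subscheme $D\subseteq Y$ with the following property. Let $\oo$ be a discrete valuation ring of characteristic $0$ with perfect residue field, and let $y=(A,x)\in\mathcal M(\oo)$. Then $A$ is the maximal order of a tame algebra if and only if $y\in Y(\oo)$ and $y^*D$ has length at most $1$.
\item[(c)] Over a $p$-adic field $K$, the points of $(Y\setminus D)(K)$ near $(A,x)$ have the form $(A,gx)$, with $g\in\oo_K[G]^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be strictly henselian, and suppose that the closed point of $(A,x)\in\mathcal M(R)$ lies in $Y$. Then $A=\ind_I^GA_1$ with $A_1$ local. Lift $z$ to an eigenvector of $I$. By Nakayama's lemma $1,z,\dots,z^{e-1}$ is a basis of $A_1$. Since $z^e$ is invariant,
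\begin{equation}\label{normalform}
A\cong\ind_I^GR[z]/(z^e-r),\qquad r\in R .
\end{equation}
For a strict henselization of $\mathcal M$, this description spreads to an \'etale neighbourhood. All the fibres of (\ref{normalform}) are of the allowed type, so $Y$ is open. Along a surjection of strictly henselian Artin rings we can lift $r$ and then $x$, so $Y$ is smooth.

Over an algebraically closed field $\kappa$, the \'etale pairs form a single orbit of the connected group $\kappa[G]^*$. Taking $R=\kappa[[r]]$ shows that this orbit is dense in $Y_\kappa$. This proves (a).

For $e>1$, the element $z$ is unique up to a unit of $R$. So the ideals $(r)$ define a subscheme $D$. Part (b) can be checked over the strict henselization of $\oo$, where the maximal orders of ramified tame algebras are the rings (\ref{normalform}) with $e>1$ and $r$ a uniformizer.

Finally, the orbit map $g\mapsto(A,gx)$ onto $(Y\setminus D)_K$ has finite fibres. It is therefore \'etale, and so open on $K$-points. This gives (c).
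\end{proof}

\subsection{Moving divisors on a curve}

In this subsection $C$ is a smooth, projective, geometrically irreducible curve over $k$, of genus $g$. We are given a nonempty reduced divisor $\Sigma$ on $C$ and a morphism $f:C\setminus\Sigma\to Y$ such that $B=f^*D$ is finite and reduced. We put $C^\circ=C\setminus(\Sigma\cup B)$.

For divisors prime to $\Sigma$, we write $z\sim z'$ if $z'-z$ is the divisor of a function equal to $1$ on $\Sigma$. Over any field $K\supseteq k$, the classes of degree $0$ inject into $J(K)$, where $J$ is the generalized Jacobian of modulus $\Sigma$. This is a semi-abelian variety with cotangent space $H^0(C,\Omega^1(\Sigma))$; see \cite{Serre}, Chapter V.

Let $v$ be a prime, and let $y$ be a closed point of $C^\circ_{k_v}$ with $f(y)=(A,x)$. We call $y$ \emph{good} if $A$ is tame and $x$ is integral. A second closed point $y'$ is \emph{similar} to $y$ if, for some $k_v$-isomorphism of their residue fields, $f(y')=(A,ux)$ with $u$ a unit of the integral group ring. Similar points have the same algebra and, when it is tame, the same invariant $m(x)$. If one of them is good, so is the other. By Krasner's lemma and Lemma \ref{Y}(c), all $k_v(y)$-points close to $y$ are similar to $y$.

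\begin{lemma}\label{spread}
Let $y$ be a closed point of $C^\circ_{k_v}$. There are an open subgroup $J_0\subseteq J(k_v)$ and an integer $a_0$ with the following property. If $a\ge a_0$ and $w$ is a divisor of degree $0$ with class in $J_0$, then $ay+w$ is equivalent to a sum of $a$ distinct points similar to $y$. These can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Let $\Omega$ be a small compact open disc around $y$ in $C(k_v(y))$, and define
\[\sigma_a:\Omega^a\to J(k_v),\qquad (y_i)\mapsto\sum(y_i-y).\]
We may assume that the values lie in a fixed compact open subgroup. A nonzero section of $\Omega^1(\Sigma)$ has fewer than $b=2g+\deg\Sigma$ zeros. Hence $\sigma_a$ is a submersion at every tuple with $b$ distinct entries.

The images of the $\sigma_a$ increase with $a$. Their union is a subsemigroup of a profinite group with nonempty interior. It is therefore an open subgroup $J_0$, and it equals the image of $\sigma_a$ for large $a$. After increasing $a$ by $b+2$, every fibre over $J_0$ contains a tuple with $b+2$ distinct entries. Near that tuple the fibre is a manifold which projects submersively to any two coordinates. So a general point of it has distinct entries, all outside the given finite set.
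\end{proof}

\begin{lemma}\label{inert}
Let $\mathcal U$ be a smooth quasi-projective $\oo_v$-model of $C\setminus\Sigma$, with geometrically irreducible special fibre $U_0$. Assume that $f$ extends to $\mathcal U\to Y$ and that $f(U_0)\not\subseteq D$. Let $z$ be an effective divisor whose closure in $\mathcal U$ is finite over $\oo_v$. If $\deg z$ is large enough, then $z\sim y$ for a single good closed point $y$, with $k_v(y)/k_v$ unramified.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(b), $\mathcal U$ is open in a normal projective model $\mathcal C$ whose special fibre $C_0$ contains $U_0$ as a dense subset. This fibre has no embedded points, so it is geometrically integral. The closure of $\Sigma$ is flat over $\oo_v$ and disjoint from $\mathcal U$. Let $\mathcal I$ be its ideal, and let $\mathcal I_0\subseteq\oo_{C_0}$ be the reduction of $\mathcal I$.

On the normalization of $C_0$, choose a modulus whose support is the complement of $U_0$. We take it so large that a function congruent to $1$ is, at each point of $C_0\setminus U_0$, a unit lying in $1+\mathcal I_0$. Let $\bar z$ be the reduction of $z$. By Theorem \ref{known}(c) there is such a function $\bar\varphi$ with divisor $\bar y-\bar z$, where $\bar y$ is a closed point of $U_0$. As its degree is large, $\bar y$ is not in the finite set $U_0\cap f^{-1}(D)$.

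For large degree we also have $H^1(C_0,\mathcal I_0(\bar z))=0$. So $\bar\varphi-1$ lifts to a section $\varphi-1$ of $\mathcal I(z)$. The zero scheme of $\varphi$, as a section of $\oo(z)$, is finite and flat with special fibre $\bar y$. Thus it is connected, \'etale over $\oo_v$, contained in $\mathcal U$ and disjoint from $f^{-1}(D)$. Its generic point is good by Lemma \ref{Y}(b).
\end{proof}

The next result passes from local divisors to a global one. It allows new ramification, while keeping the generator integral.

\begin{prop}\label{global}
Let $z$ be an effective divisor on $C^\circ$ with $\deg z>2g-2+\deg(\Sigma+B)$. There is a finite nonempty set of primes $T_0$, depending on $z$ only through its support, with the following property. Let $T\supseteq T_0$ be finite, and for $v\in T$ let $z_v\sim z$ be a reduced effective divisor on $C^\circ_{k_v}$. Then there is a reduced effective divisor $z'\sim z$ on $C^\circ$ such that:
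\begin{enumerate}
\item[(a)] for $v\in T$, the points of $z'_{k_v}$ correspond bijectively to similar points of $z_v$;
\item[(b)] for $v\notin T$, all the points of $z'_{k_v}$ are good.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $T_0$ so that, away from it, the following hold. The curve $C$ has a smooth projective model $\mathcal C$. The closures of $\Sigma$, of $B$ and of the support of $z$ are \'etale and pairwise disjoint; we denote the closures of these divisors by the same letters. The map $f$ extends to $\mathcal C\setminus\Sigma\to Y$, with $f^*D=B$.

We work over the ring of $T$-integers. By the assumption on the degree, the restriction map
\[H^0(\mathcal C,\oo(z))\longrightarrow \oo(\Sigma)\times\oo(B)\]
to the coordinate rings of $\Sigma$ and $B$ is onto. Its target is projective, so it has a linear section $\nu$. Write $z_v-z=\mathrm{div}\,\varphi_v$ with $\varphi_v=1$ on $\Sigma$. By strong approximation there is $\varphi_0\in H^0(\mathcal C,\oo(z))$, equal to $1$ on $\Sigma$ and close to all the $\varphi_v$. In particular it is nonzero at the generic points of $B$.

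The coordinate ring of $B$ is a product of rings of $T$-integers of number fields. Since every ray class contains primes, it has an element $\beta$ which is close to $\varphi_0|_B$ above $T$ and generates a prime ideal in each factor. Put
\[\varphi=\varphi_0+\nu(0,\beta-\varphi_0|_B),\]
and let $z'$ be the zero divisor of this section of $\oo(z)$. As $\varphi$ is still close to $\varphi_v$ and $z_v$ is reduced, (a) holds.

Let $v\notin T$ and let $y$ be a point of $z'_{k_v}$. Its closure misses $\Sigma$, so $f(y)$ extends to an integral point of $Y$. Suppose the closure meets $B$. At the point of intersection, $\varphi$ and a local equation of $B$ generate the maximal ideal of $\mathcal C$, by the choice of $\beta$. So the zero scheme of $\varphi$ is regular there, and the equation of $B$ is a uniformizer. In all cases the pullback of $D$ has length at most $1$, and $y$ is good by Lemma \ref{Y}(b).
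\end{proof}

\subsection{Some realizable classes after base change}

We first merge several tame algebras into one.

\begin{prop}\label{glue}
Let $S\neq\emptyset$ and $T$ be disjoint finite sets of primes of $k$. For $i=1,\dots,r$, let $L_i$ be a tame algebra over a finite extension $k_i$ of $k$, with a generator $x_i$ integral above $S$. Let $a_1$ be a sufficiently large integer and let $a_2,\dots,a_r\ge0$.

Then there is an extension $k'/k$ of degree $\sum a_i[k_i:k]$ in which the primes of $S$ are inert. Further there are a tame algebra $L'/k'$, a generator $x'$ and a finite set $T'\supseteq T$ such that:
\begin{enumerate}
\item[(a)] $x'$ and all the $x_i$ are integral outside $T'$;
\item[(b)] for $v\in T'$, the list of the triples $(k'_w,L'_w,m_w(x'))$, with $w\mid v$, is the union of the corresponding lists for $(k_i,L_i,x_i)$, each taken $a_i$ times.
\end{enumerate}
In particular $\norm_{k'/k}[\oo_{L'}]=\prod_i\norm_{k_i/k}[\oo_{L_i}]^{a_i}$.
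\end{prop}

\begin{proof}
We add to the data the split algebra over $k$, with its standard generator and multiplicity $0$. Let $R$ be the semilocal ring of $k$ at $S$, and let $\mathcal P$ be the spectrum of its integral closure in $\prod k_i$. The data define a morphism $\mathcal P\to Y$. For large $l$ it lifts to a closed immersion into $Y'=Y_R\times\A^l$. Let $b+1$ be the relative dimension of $Y'$.

For $v\in S$, Theorem \ref{known}(a) gives a smooth geometrically irreducible curve in the fibre $Y'_v$ containing $\mathcal P_v$. In the semilocal ring of $Y'_v$ at $\mathcal P_v$, this curve is defined by $b$ equations, because its conormal module is free there. By the Chinese remainder theorem we lift them, for all $v\in S$ together, to $b$ functions vanishing on $\mathcal P$. Near $\mathcal P$ these functions define a smooth curve $\mathcal U$ over $R$, with geometrically irreducible closed fibres. We keep only the connected component containing $\mathcal P$.

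The split algebra gives a rational point, so the generic fibre of $\mathcal U$ is geometrically irreducible. It also shows that no fibre is mapped into $D$ by the projection $f:\mathcal U\to Y$. The closure of a multiple point of $f^*D$ in the generic fibre does not meet $\mathcal P$. Otherwise the pullback of $D$ to $\mathcal P$ would have length at least $2$ at some point, against Lemma \ref{Y}(b). We remove these closures from $\mathcal U$, and write its generic fibre as $C\setminus\Sigma$. This is the situation of the previous subsection.

Let $y_i\in C^\circ$ be the point given by $k_i$, and put $z=\sum a_iy_i$. Let $T_0$ be as in Proposition \ref{global} for the support $\{y_1,\dots,y_r\}$. Let $T'$ consist of $T$, of $T_0\setminus S$, and of the primes above which some $x_i$ is not integral.

For $v\in S$, take the divisor $z_v$ given by Lemma \ref{inert}. For $v\in T'$, choose a point $y$ of $(y_1)_{k_v}$ and the group $J_0$ of Lemma \ref{spread}. Replace each other point of $z_{k_v}$ by as many distinct nearby points as its multiplicity. If they are near enough, the class changes by an element of $J_0$. Lemma \ref{spread}, applied to $a_1y$, then gives a reduced $z_v\sim z$ whose points are similar to those of $z_{k_v}$, counted with multiplicity.

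Apply Proposition \ref{global} to $S\cup T'$. By the conditions at $S$, the divisor $z'$ is a single closed point, and $S$ is inert in its residue field $k'$. We take $(L',x')=f(z')$.
\end{proof}

This controls only the norm of $[\oo_{L'}]$. The following proposition measures what is lost.

\begin{prop}\label{normkernel}
Let $k'/k$ have degree $d\equiv1\pmod{n_0}$, and assume that the primes dividing $n$ are inert in $k'$. Then every $c\in\rr(k',G)$ satisfies
\[c\equiv\iota(\norm_{k'/k}c)\pmod{\T(k')}.\]
\end{prop}

\begin{proof}
Put $E=kE_0$ and $E'=k'E_0$. Since $d$ is prime to $[E:k]$, the extensions $E/k$ and $E'/k'$ have the same Galois group $\Delta$. Let $\mathsf C_E$ and $\mathsf C_{E'}$ be the idele class groups. By the Tate--Nakayama theorem (\cite{PR}, \S6.3), both sides of
\begin{equation}\label{TN}
\norm:\widehat H^0(\Delta,X\otimes\mathsf C_{E'})\longrightarrow\widehat H^0(\Delta,X\otimes\mathsf C_E)
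\end{equation}
are isomorphic to the finite group $\widehat H^{-2}(\Delta,X)$. The map is onto, because $\norm\iota=d$ is invertible on this group. Hence it is injective.

The torus $Z$ is quasi-trivial, so Hilbert's Theorem 90 gives $\Hom(R_G,\mathsf C_{E'})^\Delta=Z(\A_{k'})/Z(k')$. Thus $\theta$ induces a homomorphism
\[(X\otimes\mathsf C_{E'})^\Delta\longrightarrow\cl(\oo_{k'}[G]).\]
By Lemma \ref{riemann}, it sends the norms from $E'$ onto $\T(k')$.

Write $c=[\oo_L]$ and choose a generator $x$. By Lemma \ref{resolvent}, $c$ is represented by an idele $m$ such that
\[\rho(m)\,\delta(x)=\Theta(q)\,u,\qquad q\in Q(\A_{k'}).\]
Here $u_w=1$ unless $w$ is a prime dividing $n$. In that case $u_w=\delta(x_0)$, for an integral generator $x_0$ of an unramified algebra, and we are free to choose the generator. Let $v$ be the prime below $w$. The extension $k'_w/k_v$ is unramified of degree $d\equiv1\pmod n$, so this algebra descends to $k_v$. We choose $x_0$ over $k_v$. Then $u\in Z_1(\A_k)$, and so $\norm u=u^d$. Also $u^n=\rho(h)$ with $h\in\prod_wU_w$.

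It follows that the pairs
\[\xi_1=(m^d/\norm m,\ q^d/\norm q),\qquad \xi_2=(m^n/h,\ q^n)\]
are mapped to principal ideles by $\rho/\Theta$. By (\ref{tori}) they define elements of $(X\otimes\mathsf C_{E'})^\Delta$. Now $\norm\xi_1=1$, so $\xi_1$ is a norm from $E'$, by the injectivity of (\ref{TN}). So is $\xi_2^{\#\Delta}$. Therefore $c^d/\iota\norm c$ and $c^{n_0}$ lie in $\T(k')$, and we conclude since $n_0\mid d-1$.
\end{proof}

It remains to change a realizable class by an element of $\T(k)$. Locally this is done with the covers $V_j$.

\begin{lemma}\label{line}
Let $v$ be a prime of sufficiently large residue characteristic, with an embedding $E_0\to K=k_v$ and a uniformizer $\varpi$. Let $A_0$ be an unramified algebra over $K$ with an integral generator $x_0$. Then there is a morphism $\gamma:\A^1_K\to Y$ with $\gamma^*D$ reduced, $\gamma(0)=(A_0,x_0)$ and $\gamma(1)=(A_1,x_1)$, where $A_1$ is unramified. We may require either of the following:
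\begin{enumerate}
\item[(a)] $m_v(x_1)=\lambda_j(\varpi)U_v$, for a given $j$;
\item[(b)] $m_v(x_1)=1$, and $A_1$ has a given Frobenius class.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover $V_j$ has good reduction at $v$, and $\oo_v[G]$ is a product of matrix rings over $\oo_v$. The bundles $\mathcal E_\chi$ are defined on $\PP^1_{\oo_v}$, and
\[\det\mathcal E_\chi\cong\oo(-\lambda_j(\chi)\infty).\]
They are trivial on $\A^1_K$. A choice of bases for the irreducible $\chi$ is the same as a free generator $x(t)$ of the algebra of the cover over $K[t][G]$. Replacing $x(t)$ by $hx(t)$ multiplies the top exterior power of the basis by $\Det(h)(\chi)$. We obtain a morphism $\A^1_K\to Y$. It pulls $D$ back to a reduced divisor, since $V_j$ is smooth.

The residue field is large. So by Weil's bound every conjugacy class is the Frobenius of a rational, finite, unramified point of the reduced line. Choose $t_0\in\oo_v$, lifting such a point, with fibre $A_0$. Multiply $x(t)$ by an element of $K[G]^*$ so that $x(t_0)=x_0$.

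The top exterior power of our basis of $\mathcal E_\chi$ vanishes nowhere on $\A^1_K$. It is therefore a constant section of $\oo(-\lambda_j(\chi)\infty)$, and the constant is a unit because $x_0$ is integral. Near $\infty$ this sheaf is generated by $t^{-\lambda_j(\chi)}$. Hence the fibre at $t_1=\varpi^{-1}$ satisfies (a). The fibre at a suitable $t_1\in\oo_v\setminus\{t_0\}$ satisfies (b). An affine change of coordinate takes $t_0,t_1$ to $0,1$.
\end{proof}

\begin{prop}\label{shift}
Let $L/k$ be a tame algebra, let $c\in\T(k)$ and let $M$ be a positive integer. There are an extension $k'/k$ of degree prime to $M$ and a tame $G$-extension $L'/k'$ with $[\oo_{L'}]=\iota(c\,[\oo_L])$.
\end{prop}

\begin{proof}
Fix a generator $x$ of $L$. The map $a\mapsto\norm_{E/k}\lambda_j(a)$ induces a continuous homomorphism from $\mathsf C_E$ to the finite group $\cl(\oo_k[G])$. By Chebotarev's theorem, each of its values is taken at uniformizers of infinitely many primes of absolute degree $1$.

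So $c$ is represented by an idele supported on a finite set $T_1$, with components of the form $\lambda_j(\varpi_v)$. We choose $T_1$ so that Lemma \ref{line} applies to $(L,x)$ at each $v\in T_1$, and so that the residue characteristics $p_v$ do not divide $M$. For these $v$ take $\gamma_v$ as in Lemma \ref{line}(a). For each conjugacy class of $G$, add one more such prime to $T_1$ and take $\gamma_v$ as in Lemma \ref{line}(b).

\emph{Construction of a global curve.} The graph of $\gamma_v$ is closed in the affine scheme $\mathcal M_{k_v}\times\A^1$ and lies in its smooth locus. Its conormal module is free, of rank $b=\dim Y_k$. Choose functions $F_1^v,\dots,F_b^v$ in its ideal which give a basis. By weak approximation in a finite dimensional space of functions, there are $F_1,\dots,F_b$ over $k$ which vanish at $y_0=((L,x),0)$ and are close to the $F^v_i$ for all $v\in T_1$.

The zero scheme of the $F_i^v$ is \'etale over $\A^1$ along the graph. So Hensel's lemma in the Tate algebra $k_v\langle t\rangle$ gives a solution $\tilde\gamma_v$ of $F_1=\dots=F_b=0$ on the closed unit disc. It is uniformly close to $\gamma_v$, and the new zero scheme is \'etale over $\A^1$ along it. By uniqueness it passes through $y_0$.

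For close enough approximations, $\tilde\gamma_v$ lands in $Y$ and $\tilde\gamma_v^*D$ is reduced. Indeed both conditions say that certain finitely many elements generate the unit ideal of $k_v\langle t\rangle$. By Lemma \ref{Y}(c), we may also assume that $\tilde\gamma_v(1)$ has the same algebra and the same invariant $m_v$ as $\gamma_v(1)$.

Let $C$ be the smooth projective model of the component of the zero scheme through the smooth rational point $y_0$. It is geometrically irreducible. Let $f$ be the projection to $Y$. Let $\Sigma$ consist of the poles of $t$, the points where $f$ is not defined, and the multiple points of $f^*D$. For each $v\in T_1$, the unit disc is embedded in $(C\setminus\Sigma)_{k_v}$ with origin $y_0$. Let $y_v$ be its point $t=1$.

\emph{Divisibility of $y_v-y_0$.} Let $l$ be an integer prime to $p_v$. Pull back the isogeny $l:J\to J$ to the disc by the map $y\mapsto y-y_0$. Let $K'/k_v$ be a finite Galois extension over which $J[l]$ and $\mu_l$ are constant. The ring $K'\langle t\rangle$ is principal, and each of its units is a constant times an $l$-th power. So by Kummer theory our torsor, being trivial at the origin, is trivial over $K'\langle t\rangle$. Its section through $0\in J$ is unique, and hence defined over $k_v$.

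Thus $y_v-y_0$ is divisible in $J(k_v)$ by every integer prime to $p_v$. Let $J_0$ be the group attached to $y_v$ by Lemma \ref{spread}. Since $J$ is semi-abelian, $J(k_v)/J_0$ is finitely generated. So the order of $y_v-y_0$ in it is a power of $p_v$.

\emph{Conclusion.} Let $d$ be a high power of $\prod_{v\in T_1}p_v$, and put $z=dy_0$. Let $T$ consist of $T_0$, $T_1$ and the primes at which $x$ is not integral. By Lemma \ref{spread}, for $v\in T_1$ the divisor $z$ is equivalent to a sum of $d$ distinct points similar to $y_v$. For $v\in T\setminus T_1$ it is equivalent to a sum of $d$ distinct points similar to $y_0$. At one further prime outside $T$ we use Lemma \ref{inert}.

Proposition \ref{global} now gives a closed point of degree $d$. So we have a field $k'$ and a tame algebra $L'/k'$ with a generator $x'$. For $w\mid v$, the invariant $m_w(x')$ is that of $\gamma_v(1)$ if $v\in T_1$, and it is $m_v(x)$ otherwise. Hence $[\oo_{L'}]=\iota(c\,[\oo_L])$. The image of the homomorphism defining $L'$ meets every conjugacy class of $G$. By Jordan's lemma it is $G$, and so $L'$ is a field.
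\end{proof}

\subsection{Realizable classes for arbitrary finite groups}

We can now put the three propositions together.

\begin{teo}\label{main}
Let $k$ be a number field, $G$ a finite group and $S$ a finite set of primes of $k$. For every sufficiently large $d$ there is an extension $k'/k$ of degree $d$, in which the primes of $S$ are inert, with the following property: for each $c\in\pp(k,G)$ there is a tame $G$-extension $K/k'$ with $[\oo_K]=\iota(c)$.

If $d$ is prime to $\#\cl(\oo_k[G])$, then $\iota^{-1}\rr(k',G)=\pp(k,G)$. If $d$ is prime to $\#\cl(k)$, then $\iota^{-1}\rr_t(k',G)=\pp_t(k,G)$.
\end{teo}

\begin{proof}
We may assume that $S$ contains the primes dividing $n$. We first treat a single class $c=\prod_{i=2}^r\norm_{k_i/k}[\oo_{L_i}]$.

Let $M$ be a positive integer. Apply Proposition \ref{glue} with $L_1$ the split algebra over $k$ and $a_2=\dots=a_r=1$. Choose $a_1$ so that the degree is congruent to $1$ modulo $n_0M$. We obtain a field $F'$ and a class $c'\in\rr(F',G)$ of norm $c$. By Proposition \ref{normkernel}, $\iota(c)/c'\in\T(F')$. So Proposition \ref{shift}, applied over $F'$, realizes $c$ by a tame $G$-extension of a field whose degree over $k$ is prime to $M$.

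Doing this twice, we get extensions $F_1,F_2$ of $k$ of coprime degrees $d_1,d_2$, and tame $G$-extensions $K_i/F_i$ with class $\iota(c)$. Represent $c$ by an idele $m$ supported on a finite set of primes $T$ disjoint from $S$. By Lemma \ref{choice}, $K_i$ has a generator $x_i$, integral above $S$, with $m_w(x_i)=m_vU_w$ whenever $w\mid v$. Enlarge $T$, keeping it disjoint from $S$, so that every conjugacy class of $G$ is the Frobenius in $K_1/F_1$ of an unramified prime above $T$.

Every large $d$ has the form $a_1d_1+a_2d_2$ with $a_1$ large and $a_2\ge0$. Apply Proposition \ref{glue} to $(K_1,x_1)$ and $(K_2,x_2)$. We get a field $k'$ of degree $d$, inert at $S$, and a tame algebra $K/k'$ whose generator has the invariants $m_vU_w$ at all primes. So $[\oo_K]=\iota(c)$. By Jordan's lemma $K$ is a field.

Now let $c_1,\dots,c_h$ be all the elements of $\pp(k,G)$. A homomorphism of finite groups induces a map of class groups which commutes with $\iota$ and $\norm$. This map sends the class of a tame algebra to the class of the algebra obtained by extending the structure group. In particular the trivial homomorphism kills $\pp(k,G)$. Induce $c_j$ to $G^h$ along the $j$-th inclusion, and let $c\in\pp(k,G^h)$ be the product of the results. The $j$-th projection sends $c$ to $c_j$. Applying the above to $G^h$ and $c$, we obtain a $G^h$-extension of $k'$ whose $h$ natural subextensions realize all the $\iota(c_j)$.

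The last two assertions follow from Proposition \ref{easy}.
\end{proof}

For Steinitz classes we can be more explicit. For $g\in G$ of order $e$, let $E_g\subseteq k(\zeta_e)$ be the fixed field of those automorphisms $\zeta_e\mapsto\zeta_e^a$ for which $g^a$ is conjugate to $g$. Let $W(k,E_g)\subseteq\cl(k)$ be the group of norms of ideal classes of $E_g$, and put
\[\mathcal D(k,G)=\prod_{g\in G}W(k,E_g)^{(o(g)-1)n/o(g)}.\]
The candidate $\mathcal W(k,G)$ of \cite{CC} is defined by the same product with halved exponents, so it has the same odd part.

\begin{teo}\label{odd}
We have $\pp_t(k,G)^2\subseteq\mathcal D(k,G)$ and $\mathcal D(k,G)^2\subseteq\pp_t(k,G)$. Thus $\pp_t(k,G)$ and $\mathcal W(k,G)$ have the same odd part. They are equal if the class number of $k$ is odd.
\end{teo}

\begin{proof}
The square of a Steinitz class is the class of the discriminant. Let $\q$ be a prime of $F\supseteq k$ whose inertia group in a tame algebra is generated by $g$, of order $e$. It contributes $\q^{(e-1)n/e}$ to the discriminant. A Frobenius element conjugates $g$ to $g^{\norm\q}$, where $\norm\q$ is the absolute norm. So $\q$ splits in $FE_g$, and the class of $\norm_{F/k}\q$ is in $W(k,E_g)$. This gives the first inclusion.

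For the second we adapt the pigeonhole argument of \cite{Cobbe}. Fix $g$, put $F=E_g$ and let $\q_0\nmid n$ be a prime of $F$. Choose $\sigma\in G$ with $\sigma g\sigma^{-1}=g^{\norm\q_0}$. Let $l\equiv1\pmod n$ be a prime unramified in $F$, and let $\psi$ be a surjection from $\gal(F(\zeta_l)/F)$ to $\langle\sigma\rangle$. Since $\psi$ is totally ramified above $l$, there are infinitely many primes $\q$ in the class of $\q_0$ with
\[\norm\q\equiv\norm\q_0\pmod e,\qquad \psi(\mathrm{Frob}_\q)=\sigma .\]
Make $H=\langle g\rangle$ a Galois module by conjugation through $\psi$. For each of these $\q$ there is a class $a_\q\in H^1(F_\q,H)$ which is surjective on inertia.

Consider the finite group of classes in $H^1(F,\Hom(H,\mu_e))$ unramified outside $nl\infty$. By local duality each $a_\q$ defines a character of it. Two of the primes, say $\q_1$ and $\q_2$, give the same character. By Poitou--Tate duality there is a cocycle $a$ which is locally trivial above $nl\infty$, agrees with $a_{\q_1}$ and $a_{\q_2}^{-1}$ on inertia, and is unramified elsewhere.

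The homomorphisms $a\psi$ and $\psi$ define tame algebras whose discriminants differ by $(\q_1\q_2)^{(e-1)n/e}$. Hence the class of $\norm_{F/k}\q_0^{2(e-1)n/e}$ is in $\pp_t(k,G)$.
\end{proof}

Iterating Theorem \ref{main} gives base fields over which the conjectures hold in their original form.

\begin{teo}\label{infinite}
Every number field $k$ has an infinite algebraic extension $k_\infty$, whose ring of integers $\oo_\infty$ is a Dedekind domain, with the following properties. The map $\cl(k)\to\cl(\oo_\infty)$ is injective. For every finite group $G$, the classes of the tame $G$-extensions of $k_\infty$ form a subgroup of $\cl(\oo_\infty[G])$, and their Steinitz classes form a subgroup of $\cl(\oo_\infty)$.
\end{teo}

\begin{proof}
Put $k_2=k$. Given $k_i$, apply Theorem \ref{main} to the product of all groups of order at most $i$. We obtain a field $k_{i+1}$ and finitely many tame extensions of it, which realize $\iota\pp(k_i,G)$ whenever $\#G\le i$. We take $[k_{i+1}:k_i]>1$ prime to $i!\,\#\cl(k)$. We require the primes dividing $i!$ to be inert, as well as those above a prime which ramifies in one of the realizing extensions chosen earlier. Let $k_\infty=\bigcup k_i$.

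The primes above any rational prime are eventually inert, so $\oo_\infty$ is a Dedekind domain. The injectivity follows from the degrees. Each chosen extension stays a field over $k_\infty$, again by the degrees. Its ring of integers commutes with this base change, which is unramified at its ramified primes. So the increasing union of the images of the groups $\pp(k_i,G)$, for $i\ge\#G$, consists of classes of tame $G$-extensions of $k_\infty$.

Conversely, the ring of integers of such an extension is finitely presented over $\oo_\infty$. It descends to a $G$-stable order over some $\oo_{k_i}$ which is locally free over the group ring. This order is normal by faithful flatness, so its class is in $\rr(k_i,G)\subseteq\pp(k_i,G)$.
\end{proof}

\end{document}
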